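\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\setcounter{tocdepth}{1}

\title[Monge-Amp\`ere volumes of Vaisman manifolds]{The positive volume property of Hopf and Vaisman manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
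Let $(X,\om)$ be a compact Vaisman manifold of dimension $n\geq 3$, for instance a diagonal Hopf manifold. We prove that every Hermitian metric $\om+dd^c\f$ has volume at least that of $\om$, with equality if and only if $\f$ is constant along the canonical foliation. Thus these manifolds have the positive volume property of Guedj and Lu in every dimension. We deduce a sharp bound for the constant in the Hermitian Monge-Amp\`ere equation, and the existence of potentials with prescribed logarithmic poles.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
On a compact K\"ahler manifold $(X,\om)$ of dimension $n$, all the metrics $\om+dd^c\f$ have the same volume. When $\om$ is only Hermitian the volume varies with $\f$, and controlling it is a basic difficulty in the theory of complex Monge-Amp\`ere equations initiated by Cherrier \cite{Che} and Tosatti--Weinkove \cite{TW}. Guedj and Lu \cite{GL} introduced the quantities
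$$v_-(\om):=\inf_\f\int_X(\om+dd^c\f)^n,\qquad v_+(\om):=\sup_\f\int_X(\om+dd^c\f)^n,$$
where $\f$ runs over the bounded $\om$-plurisubharmonic functions, and raised the problem of deciding when $v_-(\om)>0$ and when $v_+(\om)<+\infty$. These two conditions depend only on $X$. They are called the \emph{positive volume property} and the \emph{bounded mass property}, and they appear as hypotheses in much of Hermitian pluripotential theory, see \cite{BGL}.

Both properties hold on surfaces and on manifolds of Fujiki's class \cite{GL}. Beyond these, the first test case is that of Hopf manifolds. Xia and Zhang \cite{XZ} recently showed that the bounded mass property fails on a Hopf threefold. The positive volume property does hold there, by a criterion of Angella, Guedj and Lu \cite{AGL} for threefolds carrying a metric with $dd^c\om\leq 0$. To our knowledge it has remained open for Hopf manifolds of dimension $n\geq 4$, including the standard ones $(\C^n\setminus\{0\})/\langle z\mapsto az\rangle$.

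We settle this question for all compact Vaisman manifolds, a class which contains the diagonal Hopf manifolds \cite{KO}, and we compute the infimum.

\begin{thmM}
Let $(X,\om)$ be a compact Vaisman manifold of complex dimension $n\geq 3$. Then every bounded $\om$-plurisubharmonic function $\f$ satisfies
$$\int_X(\om+dd^c\f)^n\geq\int_X\om^n.$$
Hence $v_-(\om)=\int_X\om^n$ and $X$ has the positive volume property. If $\f$ is smooth and $\om+dd^c\f>0$, equality holds if and only if $\f$ is constant on the leaves of the canonical foliation.
\end{thmM}

For $n=3$ the inequality comes from one integration by parts: the excess of volume is a Dirichlet energy along the leaves. On the Hopf threefold this is the mass identity of \cite{XZ}. In general, write $\om=\te+\beta$, where $\te$ is the transverse K\"ahler form and $\beta$ has rank one. The excess is then a positive combination of the integrals
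$$\int_X d\f\wedge d^c\f\wedge(\te+dd^c\f)^j\wedge\te^{n-1-j},\qquad 0\leq j\leq n-3.$$
The form $\te+dd^c\f$ may have a negative eigenvalue, so the integrands have no sign for $j\geq 1$.

Our proof has two ingredients. After a small deformation of the complex structure, the current $-dd^c\om$ is a limit of positive combinations of submanifolds of codimension two. The excess of volume is then expressed through the Monge-Amp\`ere energies of $\f$ on these submanifolds. We determine the sign of each energy by deforming $\f$ through solutions of Monge-Amp\`ere equations for the collapsing metrics $\te+t\beta$. This step is global, and it uses in an essential way that $\beta$ has rank one.

The same method bounds all the mixed volumes (Theorem \ref{mixed}) and applies to some other manifolds (Theorem \ref{others}). It does not cover the non-diagonal Hopf manifolds.

\vspace{2mm}
The note is organized as follows. Section 1 collects what we need on Monge-Amp\`ere equations and on Vaisman manifolds. Section 2 contains the proof of the Main Theorem. Section 3 gives applications and further examples.

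\section{Preliminaries}
\noindent We set $d^c:=\frac{i}{2\pi}(\bar\partial-\partial)$, so that $dd^c=\frac{i}{\pi}\partial\bar\partial$ and $(dd^c\log|z|)^n=\delta_0$ on $\C^n$. Given a real $(1,1)$-form $\gamma$ and a function $u$, we write $\gamma_u:=\gamma+dd^cu$. Unless they arise as submanifolds, our manifolds are connected.

\subsection{Monge-Amp\`ere equations on Hermitian manifolds}
Let $(Y,\om)$ be a compact Hermitian manifold of dimension $d\geq 1$. A quasi-plurisubharmonic function $u$ is \emph{$\om$-psh} if $\om_u\geq 0$. For bounded $\om$-psh functions the products $\om_u^j$ are defined by Bedford--Taylor theory \cite{BT}. They are continuous along decreasing sequences with bounded limit. The Chern--Levine--Nirenberg inequalities, applied in a finite set of charts, give
\begin{equation}\label{CLN}
\int_Y\om_u^j\wedge\om^{d-j}\leq C\,(1+\|u\|_\infty)^j,\qquad 0\leq j\leq d,
\end{equation}
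with $C$ depending only on $(Y,\om)$. Every bounded $\om$-psh function is a decreasing limit of smooth functions $u_k$ with $\om_{u_k}>0$ \cite{BK}.

\begin{thm}\label{solve}
Let $\mu$ be a smooth positive volume form on $Y$.
\begin{itemize}
\item[(i)] \cite{Che} For every $b>0$ there is a unique smooth function $u$ such that $\om_u>0$ and $\om_u^d=e^{bu}\mu$.
\item[(ii)] \cite{TW} There is a unique pair $(u,c)$, with $u$ smooth and $c>0$ a constant, such that $\om_u>0$, $\sup_Yu=0$ and $\om_u^d=c\,\mu$.
\end{itemize}
\end{thm}

The linearization of the equation in (i) is invertible by the maximum principle. By the implicit function theorem, its solution depends smoothly on parameters when $\om$ and $\mu$ do.

Let $\te$ be a smooth \emph{closed} real $(1,1)$-form on $Y$. The \emph{Monge-Amp\`ere energy} of a smooth function $u$ is
$$\cE_Y(u):=\frac1{d+1}\sum_{j=0}^d\int_Yu\,\te_u^j\wedge\te^{d-j}.$$
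No positivity of $\te_u$ is required. By Stokes' theorem, along any smooth path of functions we have
\begin{equation}\label{derE}
\frac{d}{dt}\cE_Y(u_t)=\int_Y\dot u_t\,\te_{u_t}^d.
\end{equation}

\subsection{Vaisman manifolds}
A Hermitian metric $\om$ on a compact complex manifold $X$ of dimension $n\geq 2$ is \emph{Vaisman} if $d\om=\eta\wedge\om$ for a nonzero real $1$-form $\eta$ which is parallel for the Levi-Civita connection. We use this condition only through the following structure.

\begin{defi}\label{triple}
A \emph{Vaisman triple} $(W,\sigma,\te)$ on $X$ consists of a nowhere vanishing holomorphic vector field $W$, a smooth $(1,0)$-form $\sigma$ with $\sigma(W)=1$, and a semipositive $(1,1)$-form $\te$ with kernel $\C W$, such that
$$d\sigma=\lambda\,\te\qquad\text{for some constant }\lambda\in\C^*.$$
Its associated metric is $\om:=\te+\beta$, where $\beta:=i\sigma\wedge\bar\sigma$.
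\end{defi}

Every Vaisman metric is associated with such a triple. Indeed, the vector field dual to $\eta$ is holomorphic, and $d(J\eta)$ is a nonzero constant multiple of the part of $\om$ orthogonal to this field \cite{Vai,DO}. One takes for $W$ and $\sigma$ suitable constant multiples of the $(1,0)$-parts of this field and of $\eta$. The foliation defined by $W$ is the \emph{canonical foliation}. On a standard Hopf manifold,
$$W=\sum_j z_j\frac{\partial}{\partial z_j},\qquad\sigma=\partial\log|z|^2,\qquad\te=i\partial\bar\partial\log|z|^2.$$

If $\sigma$ is any $(1,0)$-form such that $d\sigma$ has type $(1,1)$, then $\bar\partial(\sigma\wedge\bar\sigma)=d\sigma\wedge\bar\sigma$, and therefore
\begin{equation}\label{ddcbeta}
dd^c(i\sigma\wedge\bar\sigma)=-\frac1\pi\,d\sigma\wedge d\bar\sigma.
\end{equation}
For a Vaisman triple we thus have
\begin{equation}\label{struct}
d\te=0,\qquad\te^n=0,\qquad\beta^2=0,\qquad dd^c\beta=-\frac{|\lambda|^2}{\pi}\,\te^2.
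\end{equation}
Write $W=\frac12(A-iB)$ with $A$ real and $B=JA$. By Cartan's formula the commuting vector fields $A$ and $B$ preserve $\sigma$. Hence they also preserve $\te$ and $\om$. The triple is \emph{quasi-regular} if their flows generate a compact torus of real dimension two.

Ornea and Verbitsky \cite{OV} showed that Vaisman manifolds can be deformed to quasi-regular ones. We include a proof of the version that we need.

\begin{lem}\label{deform}
Let $(W,\sigma,\te)$ be a Vaisman triple on $(X,J)$. There are complex structures $J'$ on $X$, and quasi-regular Vaisman triples $(W',\sigma',\te')$ on $(X,J')$, such that $(J',W',\sigma',\te')$ is arbitrarily close to $(J,W,\sigma,\te)$ in the $C^\infty$ topology.
\end{lem}

\begin{proof}
Let $G$ be the closure, in the isometry group of $\om$, of the group generated by the flows of $A$ and $B$. It is a compact torus preserving $J$, $W$, $\sigma$ and $\te$. Rational planes are dense among the planes of its Lie algebra. We can thus choose $A',B'\in\operatorname{Lie}G$, arbitrarily close to $A,B$, which generate a closed two-dimensional subtorus. Set $W':=\frac12(A'-iB')$.

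Let $\cH\subset TX$ be the real kernel of $\sigma$. It is invariant under $J$ and $G$, and it is complementary to the span of $A',B'$. Define $J'$ by declaring that its $(1,0)$-bundle is $\cH^{1,0}\oplus\C W'$. The bundle $\cH^{1,0}$ is involutive because $d\sigma$ has type $(1,1)$, and it is preserved by brackets with $W'$. Hence $J'$ is integrable. The group $G$ preserves $J'$, so $W'$ is holomorphic for $J'$.

Define $\sigma'$ by $\sigma'|_\cH=0$, $\sigma'(W')=1$ and $\sigma'(\overline{W'})=0$. This form is $G$-invariant, so the contractions of $d\sigma'$ with $W'$ and $\overline{W'}$ vanish. The real $1$-form
$$\eta:=i\lambda\bar\sigma-i\bar\lambda\sigma$$
is closed, $G$-invariant, and vanishes on $\cH$. By Cartan's formula $a:=\eta(W')$ is a constant. It is close to $-i\bar\lambda$, and $\eta=a\sigma'+\bar a\,\overline{\sigma'}$. Since $d\eta=0$, the form $a\,d\sigma'$ is purely imaginary. Therefore
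$$d\sigma'=\lambda'\te',\qquad\lambda':=-i\bar a,$$
for a real $2$-form $\te'$.

Finally, $\sigma'=f\sigma+g\bar\sigma$ for smooth functions $f$ close to $1$ and $g$ close to $0$. Thus $\te'|_\cH=h\,\te|_\cH$, where $h=(f\lambda+g\bar\lambda)/\lambda'$ is real and close to $1$. It follows that $\te'$ is a semipositive $(1,1)$-form for $J'$, with kernel $\C W'$. All these objects depend smoothly on $(A',B')$, and they reduce to the given ones at $(A,B)$.
\end{proof}

\subsection{Limits of submanifolds}
Let $X$ be a compact complex manifold.

\begin{defi}
We denote by $\cC^p(X)$ the weakly closed convex cone generated by the currents of integration over compact complex submanifolds of pure codimension $p$.
\end{defi}

\begin{lem}\label{crofton}
Let $\Phi_j:X\to\PP^{N_j}$, $1\leq j\leq p$, be holomorphic maps. Then
$$\Phi_1^*\om_\FS\wedge\dots\wedge\Phi_p^*\om_\FS\in\cC^p(X).$$
\end{lem}

\begin{proof}
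By Bertini's theorem, for almost every tuple of hyperplanes $H=(H_1,\dots,H_p)$ the set $Y_H=\bigcap_j\Phi_j^{-1}(H_j)$ is empty or a transverse intersection of codimension $p$. By Crofton's formula, our form is the average of the currents $[Y_H]$.
\end{proof}

\begin{lem}\label{powers}
If $(W,\sigma,\te)$ is a quasi-regular Vaisman triple on $X$, then $\te^p\in\cC^p(X)$ for $1\leq p\leq n-1$.
\end{lem}

\begin{proof}
The flow of $W$ is a holomorphic action of an elliptic curve $E$, with finite stabilizers. The quotient $Q=X/E$ is a compact complex orbifold, and $\te$ descends to an orbifold K\"ahler form on it. The form $\sigma\otimes W+\bar\sigma\otimes\overline W$ is a connection on the orbifold bundle $X\to Q$. Its curvature is $\te\otimes\xi$, where $\xi=\lambda W+\bar\lambda\overline W$ is a nonzero element of $\operatorname{Lie}E$.

Choose a character $E\to U(1)$ whose differential does not vanish on $\xi$. There are finitely many stabilizers, so after taking a power we can assume that the character is trivial on all of them. The associated Hermitian line bundle $(L,h)$ has a unitary connection whose curvature is a nonzero constant multiple of $\te$. It is therefore holomorphic, and after possibly inverting the character we have $c_1(L,h)=a\te$ with $a>0$. As the stabilizers act trivially on its fibres, $L$ descends to the normal complex space underlying $Q$. There $h$ is continuous and has plurisubharmonic local weights.

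By the Kodaira--Baily theorem \cite{Bai}, $Q$ is projective and $L$ is ample. A continuous plurisubharmonic metric on an ample line bundle over a complex projective variety is a uniform limit of Fubini--Study metrics \cite[\S7.1]{BE}. Pulling back to $X$, we get holomorphic maps $\Phi_k:X\to\PP^{N_k}$, constants $a_k>0$ and smooth functions $u_k\to0$ uniformly, such that
$$a_k\,\Phi_k^*\om_\FS=\te+dd^cu_k.$$
By Lemma \ref{crofton}, $(\te+dd^cu_k)^p\in\cC^p(X)$. These forms converge weakly to $\te^p$, because Monge-Amp\`ere products are continuous under uniform convergence \cite{BT}.
\end{proof}

\section{Proof of the Main Theorem}
We prove a slightly more general statement.

\begin{thm}\label{mixed}
Let $\om$ be the metric of a Vaisman triple $(W,\sigma,\te)$ on a compact complex manifold $X$ of dimension $n\geq3$. For every bounded $\om$-psh function $\f$ and every $1\leq k\leq n$,
\begin{equation}\label{main}
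\int_X\om_\f^k\wedge\om^{n-k}\geq\int_X\om^n.
\end{equation}
If $k=n$, $\f$ is smooth and $\om_\f>0$, then equality holds if and only if $W\f=0$.
\end{thm}

The core of the argument is the following inequality. We will apply it on submanifolds of $X$.

\begin{pro}\label{energy}
Let $Y$ be a compact complex manifold of dimension $d\geq1$. Let $\te$ and $\beta$ be smooth semipositive $(1,1)$-forms such that
$$d\te=0,\qquad\beta^2=0,\qquad\om:=\te+\beta>0.$$
If $\f\leq0$ is smooth and $\om_\f>0$, then $\cE_Y(\f)\leq0$.
\end{pro}

\begin{rem}
The conclusion is obvious when $\te_\f\geq0$. Here we only know that $\te_\f\geq-\beta$, and $\beta$ need not be closed. The equations \eqref{path} below are of the type used by Berman \cite{Ber} to approximate plurisubharmonic envelopes.
\end{rem}

\begin{proof}[Proof of Proposition \ref{energy}]
Fix $b>0$ and set $\mu:=\om_\f^d$. For $0<t\leq1$ the form $\te+t\beta\geq t\om$ is a Hermitian metric. By Theorem \ref{solve}(i) there is a unique smooth function $u_t$ such that
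\begin{equation}\label{path}
\Omega_t:=\te+t\beta+dd^cu_t>0,\qquad\Omega_t^d=e^{b(u_t-\f)}\mu.
\end{equation}
It depends smoothly on $t$, and $u_1=\f$ by uniqueness.

Differentiating \eqref{path} in $t$ we find
$$b\,\dot u_t=\operatorname{tr}_{\Omega_t}(\beta+dd^c\dot u_t).$$
The right-hand side is nonnegative at a minimum point of $\dot u_t$. Hence $\dot u_t\geq0$ on $Y$, and in particular $u_t\leq\f\leq0$. At a minimum point of $u_t$ we have $\Omega_t\geq t\om$, so that $e^{b(u_t-\f)}\mu\geq t^d\om^d$ at that point. Thus
\begin{equation}\label{logbound}
\|u_t\|_\infty\leq C_b\,(1+|\log t|),
\end{equation}
where $C_b$ is independent of $t$.

Since $\te_{u_t}=\Omega_t-t\beta$ and $\beta^2=0$, we have
\begin{equation}\label{rankone}
\te_{u_t}^j=\Omega_t^j-j\,t\,\beta\wedge\Omega_t^{j-1},\qquad1\leq j\leq d.
\end{equation}
In particular $\te_{u_t}^d\leq\Omega_t^d$. Together with \eqref{derE} and $\dot u_t\geq0$, this gives
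$$\frac d{dt}\cE_Y(u_t)\leq\int_Y\dot u_t\,e^{b(u_t-\f)}\mu=\frac1b\,\frac d{dt}\int_Ye^{b(u_t-\f)}\mu.$$
Integrating from $t$ to $1$ we obtain
\begin{equation}\label{compare}
\cE_Y(\f)\leq\cE_Y(u_t)+\frac1b\int_Y\mu.
\end{equation}

We now bound $\cE_Y(u_t)$ from above. The term $\int_Yu_t\,\te^d$ is nonpositive. For $j\geq1$ we use \eqref{rankone} and the inequalities $u_t\leq0$, $0<\Omega_t\leq\om_{u_t}$ and $0\leq\te,\beta\leq\om$. They yield
\begin{align*}
\int_Yu_t\,\te_{u_t}^j\wedge\te^{d-j}
&\leq j\,t\,\|u_t\|_\infty\int_Y\beta\wedge\Omega_t^{j-1}\wedge\te^{d-j}\\
&\leq j\,t\,\|u_t\|_\infty\int_Y\om_{u_t}^{j-1}\wedge\om^{d-j+1}.
\end{align*}
By \eqref{CLN} and \eqref{logbound} it follows that
$$\cE_Y(u_t)\leq C_b'\;t\,(1+|\log t|)^d,$$
with $C_b'$ independent of $t$. Letting $t\to0$ in \eqref{compare} we get $\cE_Y(\f)\leq b^{-1}\int_Y\mu$. As $\mu$ does not depend on $b$, we conclude by letting $b\to+\infty$.
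\end{proof}

\begin{cor}\label{slice}
Let $X$ be a compact complex manifold of dimension $n$, and let $\te$, $\beta$ and $\f$ satisfy on $X$ the hypotheses of Proposition \ref{energy}. If $1\leq d\leq n-1$ and $T\in\cC^{n-d}(X)$, then
$$\sum_{l=0}^d\int_X\f\,\te_\f^l\wedge\te^{d-l}\wedge T\leq0.$$
\end{cor}

\begin{proof}
The hypotheses are inherited by complex submanifolds. For $T=[Y]$, apply Proposition \ref{energy} to each connected component of $Y$. The general case follows, since the left-hand side is the pairing of $T$ with a fixed smooth form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
We first prove \eqref{main}. By regularization we can assume that $\f$ is smooth and $\om_\f>0$. After subtracting a constant we also have $\f\leq0$. For this fixed function, the condition $\om_\f>0$ is preserved by small $C^\infty$ perturbations of $J$ and $\om$, and both sides of \eqref{main} vary continuously. By Lemma \ref{deform} we can therefore assume that the triple is quasi-regular.

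For $0\leq j\leq n-1$ set
$$G_j(\f):=\int_X\beta\wedge\te_\f^j\wedge\te^{n-1-j}.$$
We have $\beta^2=0$ and $\int_X\te_\f^k\wedge\te^{n-k}=\int_X\te^n=0$. Expanding $(\te_\f+\beta)^k\wedge(\te+\beta)^{n-k}$ thus gives
\begin{equation}\label{expand}
\int_X\om_\f^k\wedge\om^{n-k}=k\,G_{k-1}(\f)+(n-k)\,G_k(\f),
\end{equation}
where the last term is absent for $k=n$. It suffices to show that $G_j(\f)\geq G_j(0)$ for every $j$.

This is trivial for $j=0$. For $j\geq1$ we write
$$\te_\f^j-\te^j=dd^c\f\wedge\sum_{l=0}^{j-1}\te_\f^l\wedge\te^{j-1-l}.$$
The forms $\te$ and $\te_\f$ are closed, so Stokes' theorem and \eqref{struct} give
\begin{equation}\label{excess}
G_j(\f)-G_j(0)=-\frac{|\lambda|^2}\pi\sum_{l=0}^{j-1}\int_X\f\,\te_\f^l\wedge\te^{j-1-l}\wedge\te^{n-j+1}.
\end{equation}
For $j=1$ the right-hand side vanishes because $\te^n=0$. For $2\leq j\leq n-1$ we have $\te^{n-j+1}\in\cC^{n-j+1}(X)$ by Lemma \ref{powers}. The right-hand side is then nonnegative by Corollary \ref{slice} with $d=j-1$. This proves \eqref{main}.

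\vspace{2mm}
We turn to the equality case, for an arbitrary Vaisman triple. Observe that \eqref{expand} and \eqref{excess} do not use quasi-regularity.

Assume that $W\f=0$. Since $W$ is holomorphic, its contraction with $\te_\f$ vanishes. Hence $\te_\f^l\wedge\te^{n-l}=0$ for every $l$, and equality follows from \eqref{expand} and \eqref{excess}.

Conversely, assume that $\om_\f>0$ and $\int_X\om_\f^n=\int_X\om^n$. For every smooth function $f$ and all small real $s$ we have $\om_{\f+sf}>0$. By \eqref{main} and \eqref{expand}, the function $s\mapsto G_{n-1}(\f+sf)$ has a local minimum at $s=0$. Its derivative there is $(n-1)\int_Xf\,dd^c\beta\wedge\te_\f^{n-2}$. Since $f$ is arbitrary, we get
\begin{equation}\label{critical}
\te^2\wedge\te_\f^{n-2}=0\quad\text{on }X.
\end{equation}

We claim that the real function $q:=W\overline W\f$ is nonnegative. Up to a positive constant, $q$ is the value on $W$ of the Hermitian form associated with $\te_\f$. Suppose that $q(x)<0$. At $x$ write $\te=\sum_{j=1}^{n-1}i\alpha_j\wedge\bar\alpha_j$, where the $\alpha_j$ are independent $(1,0)$-forms vanishing on $W$. For $j<l$ consider the subspace $P_{jl}=\ker\alpha_j\cap\ker\alpha_l$. It has dimension $n-2$ and contains $W$. On its hyperplane $P_{jl}\cap\ker\sigma$ the form $\te_\f$ coincides with $\om_\f$, so it is positive definite there, while it is negative on $W$. Hence $\te_\f|_{P_{jl}}$ has signature $(n-3,1)$, and its determinant is negative. Now $\te^2\wedge\te_\f^{n-2}/\om^n$ is at $x$ a linear combination of these determinants with positive coefficients. This contradicts \eqref{critical} and proves the claim.

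The vector fields $A$ and $B$ preserve $\om^n$, so $\int_Xq\,\om^n=0$. Therefore $q=0$, and
$$\int_X|W\f|^2\,\om^n=-\int_X\f\,q\,\om^n=0.$$
Thus $W\f=0$.
\end{proof}

\noindent A real function satisfies $W\f=0$ exactly when it is constant on the leaves of the canonical foliation. The Main Theorem is therefore the case $k=n$ of Theorem \ref{mixed}.

\section{Manifolds with the positive volume property}
We now draw some consequences. By \cite[Theorem A]{GL}, the condition $v_-(\om)>0$ is independent of the Hermitian metric and is a bimeromorphic invariant. This gives at once:

\begin{cor}
Let $X$ be a compact complex manifold of dimension $n\geq3$ which is bimeromorphic to a Vaisman manifold. Then $v_-(\om)>0$ for every Hermitian metric $\om$ on $X$.
\end{cor}

On a K\"ahler manifold the constant $c$ in Theorem \ref{solve}(ii) is determined by the total mass of $\mu$. On a Vaisman manifold the K\"ahler value is a sharp lower bound.

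\begin{thm}\label{constant}
Let $(X,\om)$ be a compact Vaisman manifold of dimension $n\geq3$, and let $\mu$ be a smooth positive volume form with $\int_X\mu=\int_X\om^n$. Let $(\f,c)$ be the solution of
$$\om_\f^n=c\,\mu,\qquad\om_\f>0,\qquad\sup_X\f=0.$$
Then $c\geq1$, with equality if and only if $\mu/\om^n$ is constant on the leaves of the canonical foliation.
\end{thm}

\begin{proof}
Integrating the equation and applying the Main Theorem, we see that $c\geq1$, with equality if and only if $\f$ is invariant under the flows of $A$ and $B$. These flows are holomorphic and preserve $\om$. If they preserve $\f$, they preserve $\mu=c^{-1}\om_\f^n$. If they preserve $\mu$, they preserve $\f$ by uniqueness of the solution.
\end{proof}

The bound $c\geq1$ is what Demailly's mass concentration method \cite{Dem} requires. That method was used on non-K\"ahler manifolds, for closed forms, by Tosatti and Weinkove \cite{TW2}. We can now apply it to the non-closed form $\om$.

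\begin{thm}
Let $(X,\om)$ be a compact Vaisman manifold of dimension $n\geq3$. Let $x_1,\dots,x_N$ be distinct points, and let $\tau_1,\dots,\tau_N>0$ satisfy
$$\sum_j\tau_j^n<\int_X\om^n.$$
Then there is an $\om$-psh function $\f\not\equiv-\infty$ whose Lelong number at $x_j$ is at least $\tau_j$ for every $j$.
\end{thm}

\begin{proof}
Choose disjoint closed coordinate unit balls $U_j$ centred at the points $x_j$. Fix a smooth convex nondecreasing function $\chi$ on $\R$ which is constant on $(-\infty,-1]$ and satisfies $\chi(s)=s$ for $s\geq0$. For $0<\varepsilon<1$ set
$$\psi_{j,\varepsilon}:=\chi\big(\log(|z|/\varepsilon)\big)+\log\varepsilon\quad\text{on }U_j.$$
The form $\gamma_{j,\varepsilon}:=(dd^c\psi_{j,\varepsilon})^n$ is smooth, nonnegative, supported in $\{|z|\leq\varepsilon\}$, and has mass one. Choose $\delta>0$ such that
$$\mu_\varepsilon:=\sum_j\tau_j^n\gamma_{j,\varepsilon}+\delta\,\om^n$$
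has the same mass as $\om^n$. By Theorem \ref{constant} there is a smooth $\om$-psh function $\f_\varepsilon$ with $\sup_X\f_\varepsilon=0$ and $\om_{\f_\varepsilon}^n\geq\mu_\varepsilon$.

Let $\rho_j\leq0$ be a smooth function on $U_j$ with $dd^c\rho_j\geq\om$. Then $\rho_j+\f_\varepsilon$ is plurisubharmonic, and
$$\big(dd^c(\rho_j+\f_\varepsilon)\big)^n\geq\big(dd^c(\tau_j\psi_{j,\varepsilon})\big)^n.$$
On $\partial U_j$ we have $\rho_j+\f_\varepsilon\leq0=\tau_j\psi_{j,\varepsilon}$. The comparison principle \cite{BT} gives $\rho_j+\f_\varepsilon\leq\tau_j\psi_{j,\varepsilon}$ on $U_j$. Normalized $\om$-psh functions form a compact subset of $L^1(X)$. Any limit $\f$ of the $\f_\varepsilon$ as $\varepsilon\to0$ satisfies $\f\leq\tau_j\log|z|+O(1)$ near $x_j$.
\end{proof}

Finally, Corollary \ref{slice} also applies to metrics which are not Vaisman. Recall that for $p,q\geq1$ and $\tau\in\C\setminus\R$, the Calabi--Eckmann manifold $X_{p,q,\tau}$ is the quotient of $(\C^{p+1}\setminus\{0\})\times(\C^{q+1}\setminus\{0\})$ by the action $s\cdot(z,w)=(e^sz,e^{\tau s}w)$ of $\C$.

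\begin{thm}\label{others}
The following manifolds carry a Hermitian metric $\om$ with $v_-(\om)=\int\om^n$, and hence have the positive volume property:
\begin{itemize}
\item[(i)] the product of a compact Vaisman manifold and a compact K\"ahler manifold of positive dimension;
\item[(ii)] the Calabi--Eckmann manifolds $X_{p,q,\tau}$ with $\operatorname{Re}\tau\leq0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $X$ be a compact complex manifold of dimension $n\geq3$. Let $\om=\te+\beta$ be as in Proposition \ref{energy}, and assume that $-dd^c\beta\in\cC^2(X)$. For smooth $\f\leq0$ with $\om_\f>0$, Stokes' theorem and Corollary \ref{slice} give
$$\int_X\om_\f^n-\int_X\om^n=n\sum_{l=0}^{n-2}\int_X\f\,\te_\f^l\wedge\te^{n-2-l}\wedge dd^c\beta\geq0.$$
By regularization, $v_-(\om)=\int_X\om^n$.

In case (i), let $(W,\sigma,\te_0)$ be a Vaisman triple on the first factor and let $\kappa$ be a K\"ahler form on the second. Take $\te=\te_0+\kappa$ and $\beta=i\sigma\wedge\bar\sigma$. If the triple is quasi-regular, then $-dd^c\beta\in\cC^2(X)$ by \eqref{struct} and Lemma \ref{powers}. In general the inequality for a fixed $\f$ follows from Lemma \ref{deform}, as in the proof of Theorem \ref{mixed}.

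In case (ii), set $\gamma_1=dd^c\log|z|$ and $\gamma_2=dd^c\log|w|$. These are the pull-backs of the Fubini--Study forms under the elliptic fibration $X_{p,q,\tau}\to\PP^p\times\PP^q$. The form
$$\sigma:=\tau\,\partial\log|z|^2-\partial\log|w|^2$$
is invariant under the action of $\C$ and vanishes on its orbits, so it descends to $X_{p,q,\tau}$. It is nowhere zero along the elliptic fibres. Thus $\te=\gamma_1+\gamma_2$ and $\beta=i\sigma\wedge\bar\sigma$ satisfy $\te+\beta>0$. We have $d\sigma=2\pi i(\tau\gamma_1-\gamma_2)$, and \eqref{ddcbeta} gives
$$-dd^c\beta=4\pi\big(|\tau|^2\gamma_1^2-2\operatorname{Re}\tau\;\gamma_1\wedge\gamma_2+\gamma_2^2\big).$$
When $\operatorname{Re}\tau\leq0$ this form belongs to $\cC^2(X_{p,q,\tau})$ by Lemma \ref{crofton}.
\end{proof}

\end{document}
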